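\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\I}{\mathrm I}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
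\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\YL}{\mathrm{YL}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title{Braided fusion categories of global dimension $mp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and let $m$ be any positive integer divisible by neither $p$ nor $4$. We prove that a non-degenerate braided fusion category of global dimension $mp$, or a slightly degenerate one of global dimension $2mp$, has a Deligne factor of global dimension $p$. The factor is pointed if $p\neq5$. No spherical structure is assumed. If $4\mid m$, the only other possibility is that the category has simple objects of squared norm $4$, as the metaplectic categories do.
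\end{abstract}

\section{Introduction}
All fusion categories below are defined over $\C$, and $p$ is an odd prime. We write $\Z_r$ for the cyclic group of order $r$, $\zeta_r$ for a primitive $r$-th root of unity, and $\chi$ for the Legendre symbol modulo $p$.

After de-equivariantization, the M\"uger center $\cC'$ of a braided fusion category $\cC$ becomes $\mathrm{Vec}$ or $\sVec$ \cite{DGNO}. In these two cases $\cC$ is called non-degenerate and slightly degenerate, and one would like to describe such categories in terms of their dimension. If $\FPdim(\cC)$ is an integer, then so are the squared dimensions of the simple objects, and a prime that occurs only once in $\FPdim(\cC)$ can be studied by divisibility; see \cite{BGNPRW,BD,DN}. An integer \emph{global} dimension gives much less information. For instance, the product $\Fib\boxtimes\YL$ of the Fibonacci category with its Galois conjugate has global dimension $5$ and irrational Frobenius--Perron dimension.

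Schopieray \cite{Sch21} classified pre-modular categories of prime global dimension. Meng, Schopieray and Yu \cite{MSY} recently showed that every fusion category of prime global dimension is pointed or equivalent to $\Fib\boxtimes\YL$. Yu treated small dimensions in \cite{Yu22} and non-simple modular categories of dimension $p^2$ in \cite{Yu23}. In \cite{Yu26} he proved that a pre-modular category of global dimension $2p$, with $p>5$ and $\cC'\subseteq\sVec$, is pointed. The arguments for $p$ and $2p$ rely on the whole category being small compared with $p$.

Here we allow the cofactor of $p$ to be arbitrarily large. We also drop the spherical structure, which a fusion category need not have \cite{LZ}. Our main result is the following.

\begin{theorem}\label{main}
Let $\cC$ be a braided fusion category with $\cC'\subseteq\sVec$, and let $p$ be an odd prime. Suppose that
\[
\dim(\cC)/\dim(\cC')=mp,
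\]
where $m$ is an integer prime to $p$ or, more generally, an algebraic integer prime to $p$ such that $p$ is unramified in $\Q(m)$. Then one of the following holds.
\begin{enumerate}
\item[\rm(1)] $\cC\cong\cC(\Z_p,\eta)\boxtimes\cD$ for a non-degenerate quadratic form $\eta$ and a braided fusion category $\cD$.
\item[\rm(2)] $p=5$ and $\cC\cong\Fib\boxtimes\YL\boxtimes\cD$ for a braided fusion category $\cD$.
\item[\rm(3)] $m/4$ is an algebraic integer, and $\cC$ has $(p-1)/2$ simple objects of squared norm $4$. If $p$ is unramified in $\Q(\FPdim(\cC))$, they generate a subcategory with the fusion rules of $\Rep(D_{2p})$.
\end{enumerate}
\end{theorem}

The theorem of \cite{Yu26} is the case $m=2$, $\cC'=\mathrm{Vec}$, together with the case $m=1$, $\cC'=\sVec$. More generally, for integer dimensions not divisible by $4$, every odd prime that occurs to the first power can be split off (Corollary~\ref{final}). All three alternatives occur, and the arithmetic hypotheses are needed (Remark~\ref{sharp}). We leave two points open: the prime $2$, and whether the condition on $\FPdim(\cC)$ in (3) is automatic.

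The proof is modelled on Brauer's theory of groups whose order contains a prime to the first power \cite{Brauer}. We collect the simple objects whose characters are congruent to the dimension character modulo a prime above $p$. This \emph{principal block} consists of only two orbits of the inertia group, whatever $m$ is, and it spans a representation of $\SL_2(\F_p)$. We then identify that representation.

Several tools are borrowed. Realizing the theta subgroup action inside the Drinfeld center is an idea of \cite{Yu26}. Sphericalizing and then separating the $2$-part of the twists is an idea of \cite{MSY}. The $S$-matrix on the Galois orbit of the unit is studied in \cite{Yu26,Sch26}. Lemma~\ref{congruence} refines the congruence for Frobenius--Schur indicators behind the Cauchy theorem \cite{BNRW}, using the Galois action on rotation eigenvalues as in \cite{BJT}.

Section~\ref{prelim} fixes notation and recalls the results we need. Section~\ref{blocks} constructs the representation on the principal block. Section~\ref{nondeg} treats non-degenerate categories, and Section~\ref{slightly} treats slightly degenerate ones and completes the proof.

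\section{Preliminaries}\label{prelim}
\subsection{Spherical fusion categories and their centers}
Let $\cA$ be a spherical fusion category. We denote by $\cO(\cA)$ its set of simple objects and by $d_X$ the dimension of $X$. A \emph{character} is a unital ring homomorphism $\psi:\Gr(\cA)\to\C$. Its formal codegree is $f_\psi=\sum_{X\in\cO(\cA)}|\psi(X)|^2$.

The center $\cZ=\cZ(\cA)$ is modular. Let $S^\cZ$ be its $S$-matrix, with $S^\cZ_{Z,Z'}=\Tr(c_{Z',Z^*}c_{Z^*,Z'})$, let $\theta_Z$ be its twists, and let $N$ be the order of its twist matrix. Put
\[
\fs=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\ft=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\fh_a=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.
\]
Then $\rho(\fs)=S^\cZ/\dim(\cA)$ and $\rho(\ft)=\diag(\theta_Z)$ define a unitary representation $\rho$ of $\SL_2(\Z/N)$ on $\C^{\cO(\cZ)}$, with entries in $\Q(\zeta_N)$ \cite{NS}. We write $e_Z$ for the standard basis vectors. We use four further facts.

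\smallskip
\noindent\emph{Cauchy theorem} \cite[Theorem 3.9]{BNRW}. The same prime ideals of $\Z[\zeta_N]$ divide $N$ and $\dim(\cA)$.

\smallskip
\noindent\emph{Galois symmetry} \cite[Theorem II]{DLN}. Let $\sigma_a(\zeta_N)=\zeta_N^a$ and $g^{(a)}=\diag(a,1)\,g\,\diag(a,1)^{-1}$. Then
\begin{equation}\label{galois}
\sigma_a(\rho(g))=\rho(g^{(a)}),\qquad\text{and in particular}\qquad \sigma_a(\rho(\fs))=\rho(\fh_a\fs).
\end{equation}

\noindent\emph{Characters as columns} \cite[Section 2]{Os15}. For each character $\psi$ there is $A_\psi\in\cO(\cZ)$ with trivial twist such that
\begin{equation}\label{ostrik}
\rho(\fs)_{Z,A_\psi}=\psi(Z)/f_\psi\qquad(Z\in\cO(\cZ)).
\end{equation}
Here $Z$ is viewed in $\cA$ through the forgetful functor.

\smallskip
\noindent\emph{Generalized indicators} \cite[Sections 2 and 5]{NS}. For an object $W$ of $\cA$ put $I(W)=\sum_Z\dim\Hom_\cA(Z,W)\,e_Z$. For $r\ge1$ and $Z\in\cO(\cZ)$ there is an operator $E$ on $\Hom_\cA(Z,W^{\otimes r})$ with $E^r=\theta_Z^{-1}$. The indicators $\nu^Z_{r,l}(W)=\Tr(E^l)$ lie in $\Z[\zeta_N]$ and satisfy
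\begin{equation}\label{indicators}
\nu^Z_{rk,k}(W)=\nu^Z_{r,1}(W^{\otimes k}),\qquad \nu^Z_{r,1}(W)=\bigl(\rho(\fs\ft^r)I(W)\bigr)_Z .
\end{equation}
For every $g$, the coordinates of $\rho(g)I(W)$ are generalized indicators, and hence algebraic integers.

\smallskip
For a prime $\ell$, let $N_\ell$ be the $\ell$-part of $N$. The group $G_\ell=\SL_2(\Z/N_\ell)$ is a direct factor of $\SL_2(\Z/N)$, and $g_\ell$ denotes the component of $g$ in it. The inertia group at $p$ is $\Gamma_p=\Gal(\Q(\zeta_N)/\Q(\zeta_{N/N_p}))$.

\begin{lemma}\label{congruence}
Assume $p\mid N$. Let $q$ be a power of $p$ with $N_p\mid q$ and $q\equiv1\pmod{N/N_p}$, and let $k=q^j$ with $j\geq1$. Then for every object $W$,
\[
\rho(\fs_p)\,I(W^{\otimes k})\equiv I(W^{\otimes qk})\pmod{k/N_p}.
\]
\end{lemma}
\begin{proof}
Taking $r=1$ in \eqref{indicators} shows that $\ft\fs\ft$ fixes every vector $I(W)$. In $\SL_2(\Z/N)$ we have $\fs\ft^q=\ft^{-q}\fs_p(\ft\fs\ft)^q$. Hence
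\[
\bigl(\rho(\fs_p)I(W^{\otimes k})\bigr)_Z=\theta_Z^q\,\nu^Z_{qk,k}(W)=\Tr(E_0^k),
\]
where $E_0=\theta_Z^qE$ acts on $\Hom_\cA(Z,W^{\otimes qk})$. The operator $E_0$ has $p$-power order, because $E_0^{qk}=\theta_Z^{q^2k-1}$. The traces of all its powers lie in $\Q(\zeta_N)$, so eigenvalues conjugate over $\Q(\zeta_N)$ have equal multiplicities.

Let $\lambda$ be an eigenvalue with $\lambda^k\ne1$. Its order exceeds $k$, so $\lambda\mu$ is conjugate to $\lambda$ whenever $\mu^{k/N_p}=1$. Such eigenvalues therefore come in sets of size $k/N_p$ with a common $k$-th power. Thus $\Tr(E_0^k)\equiv\Tr(\mathrm{id})\pmod{k/N_p}$.
\end{proof}

\subsection{Non-degenerate braided fusion categories}\label{setup}
For a pre-modular category $\cB$ with $S$-matrix $S$, we have \cite[Section 2]{Mu}
\begin{equation}\label{orth}
\sum_{W\in\cO(\cB)}S_{XW}\overline{S_{YW}}=\dim(\cB)\sum_{U\in\cO(\cB')}d_U\,\dim\Hom(U,X\otimes Y^*).
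\end{equation}
A non-degenerate subcategory $\cE$ of a braided fusion category is a Deligne factor of it \cite[Theorem 3.13]{DGNO}.

Let $\cM$ be a non-degenerate braided fusion category and $D=\dim(\cM)$. From now on $\cA$ is the sphericalization of $\cM$ \cite[Section 7.21]{EGNO}, \cite[Section 2]{MSY}. It is spherical of dimension $2D$ and inherits the braiding of $\cM$. Its M\"uger center has two simple objects $\one$ and $z$, with $d_z=\theta_z=-1$. Each simple object of $\cM$ has two lifts $X$ and $zX=z\otimes X$. They have opposite twists, and $d_X^2$ is the squared norm of the object.

Let $\I\subset\cO(\cA)$ be the set of lifts for which the $2$-primary part of $\theta_X$ has argument in $[0,\pi)$. It contains $\one$ and is closed under duality. Let $V\subset\Gr(\cA)\otimes\C$ have orthonormal basis $e_X=X$, $X\in\I$. We identify a character $\psi$ with the vector $(\psi(X))_{X\in\I}\in V$ when convenient. In particular, $d=(d_X)_{X\in\I}$.

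Let $S$ and $T$ be the $S$-matrix and twist matrix of $\cA$, restricted to $\I$. Let $T_\ell$ be the $\ell$-primary part of $T$. By \eqref{orth}, the symmetric matrix $s=S/\sqrt D$ is unitary. The ring
\[
R=\Gr(\cA)/(1+z)
\]
has basis $\I$, and its characters are $\omega_Y(X)=S_{XY}/d_Y$ for $Y\in\I$. Multiplication by $W$ on $R$ has matrix
\begin{equation}\label{verlinde}
N_W=s^{-1}\Omega_W\,s,\qquad \Omega_W=\diag(\omega_Y(W))_{Y\in\I}.
\end{equation}
A Galois automorphism $\sigma$ permutes $\I$ by $\omega_{\sigma Y}=\sigma\circ\omega_Y$.

Both $\cA$ and $\cA^{\mathrm{rev}}$ embed in $\cZ=\cZ(\cA)$, and they intersect in $\cA'$. For $X,Y\in\cO(\cA)$ let $[X,Y]$ be the product of $X\in\cA$ and $Y^*\in\cA^{\mathrm{rev}}$. Since $z$ acts freely on $\cO(\cA)$, these objects are simple, and the only identification among them is $[X,Y]\cong[zX,zY]$. They are exactly the simple objects of $\cZ$ that centralize $z$. We have $\theta_{[X,Y]}=\theta_X/\theta_Y$ and $S^\cZ_{[X,Y],[X',Y']}=S_{XX'}\overline{S_{YY'}}$.

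Define surjective linear maps $P,P_+,P_-:\C^{\cO(\cZ)}\to\End(V)$ by
\[
P(v)_{XY}=v_{[X,Y]},\qquad P_\pm(v)_{XY}=v_{[X,Y]}\pm v_{[zX,Y]}\qquad(X,Y\in\I).
\]
Now $S^\cZ_{zZ,Z'}=-S^\cZ_{Z,Z'}$ if $Z'$ centralizes $z$, and $S^\cZ_{zZ,Z'}=S^\cZ_{Z,Z'}$ otherwise. Writing $\Ad$ for conjugation, we obtain
\begin{equation}\label{intertwine}
P_-\,\rho(\fs)=\Ad(s)P_-,\qquad P_\pm\,\rho(\ft)=\Ad(T)P_\mp,\qquad P_-(I(W))=N_W.
\end{equation}

\begin{lemma}\label{projective}
There is a projective unitary representation $\pi_0$ of $G_p$ on $V$ with $\pi_0(\ft_p)\propto T_p$ such that
\[
P\rho(g)=\Ad(\pi_0(g))P,\qquad P_-\rho(g)=\Ad(\pi_0(g))P_-\qquad(g\in G_p).
\]
Moreover $\pi_0(\fs_p)^{-1}s$ commutes with every $\pi_0(g)$.
\end{lemma}
\begin{proof}
By \eqref{intertwine}, the group $\langle\fs,\ft^2\rangle$ acts on $\End(V)$ by inner automorphisms, compatibly with $P_-$. This group contains $\Gamma(2)$, so its image in $\SL_2(\Z/N)$ contains $G_p$. This defines $\pi_0$.

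The elements $\fs_p^{-1}\fs$ and $\ft_2^2$ have $2$-power order and commute with $G_p$. So $\pi_0(\fs_p)^{-1}s$ and $T_2^2$ commute with $\pi_0(G_p)$ up to characters of $G_p$ of $2$-power order. These characters are trivial, because $G_p$ is generated by $p$-elements. By the choice of $\I$, the matrix $T_2$ is a function of $T_2^2$, so it also commutes with $\pi_0(G_p)$. Since $P_+=\Ad(T_2)^{-1}P_-\rho(\ft_2)$, the map $P_+$ is equivariant too, and so is $P=(P_++P_-)/2$.
\end{proof}

\subsection{Representations of $\SL_2(\F_p)$}
Let $G=\SL_2(\F_p)$, and let $\zeta$ be a primitive $p$-th root of unity. The Weil representation $\cW_\zeta$ has orthonormal basis $\delta_b$, $b\in\F_p$, with
\[
\ft\,\delta_b=\zeta^{b^2}\delta_b,\qquad
\fh_a\delta_b=\chi(a)\delta_{b/a},\qquad
\fs\,\delta_b=\gamma^{-1}\sum_{c\in\F_p}\zeta^{-2bc}\delta_c,\qquad \gamma=\sum_{c\in\F_p}\zeta^{c^2}.
\]
It is the sum of two irreducible representations $\cW_\zeta^\pm$, spanned by the vectors $\delta_b\pm\delta_{-b}$. We need the following consequences of the character table \cite{Bonnafe}.
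\begin{enumerate}
\item[(R1)] If all eigenvalues of $\ft$ on an irreducible representation are of the form $\zeta^{b^2}$, then the representation is trivial or $\cW_\zeta^\pm$.
\item[(R2)] If $\ft$ has no nonzero fixed vector, then the character vanishes on $\fh_a$ for $a\neq\pm1$.
\item[(R3)] For $p=5$, the irreducible representations in (R2) are the two representations $\cW_\zeta^-$, the four-dimensional representation $\pi_4$ of $A_5$, and a faithful four-dimensional representation $\pi_4'$. Among them, $-1$ acts trivially only on $\pi_4$.
\end{enumerate}

\section{The principal block}\label{blocks}
We keep the notation of Section~\ref{setup}. Fix a prime $\fp$ of $\Z[\zeta_N]$ above $p$, with valuation $v$ normalized by $v(p)=1$. In this section we assume
\[
0<v(D)\le1 .
\]
Then $p\mid N$ by the Cauchy theorem. We say that $X,Y\in\I$ lie in the same \emph{block} if $\omega_X\equiv\omega_Y\pmod\fp$. Each block is a union of $\Gamma_p$-orbits. The \emph{principal block} $B$ is the block of $\one$, and $V_B\subseteq V$ is its span.

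\begin{lemma}\label{twoorbits}
Every $\Gamma_p$-orbit in $\I$ has size prime to $p$. If $v(D)=1$, then $B$ consists of two orbits. If $v(D)<1$, then $B$ is a single orbit and $v(D)=1-1/|B|$.
\end{lemma}
\begin{proof}
Let $\mathfrak o$ be the completion of $\Z[\zeta_{N/N_p}]$ at $\fp$, and let $K$ be its field of fractions. Then $R\otimes\mathfrak o$ is a product of local rings, one for each block, all with the same residue field as $\mathfrak o$. Let $\Lambda$ be one of them, and let its block consist of $r$ orbits, of sizes $e_1,\dots,e_r$, represented by $Y_1,\dots,Y_r$. Then $\Lambda$ is an order in $\prod_iK_i$, where $K_i=K(\omega_{Y_i}(X):X\in\I)$ is totally ramified of degree $e_i$.

The coefficient of $\one$ in a product defines a unimodular bilinear form on $R$. By \eqref{verlinde}, on $\Lambda$ this form is
\[
(x,y)\longmapsto\sum_i\Tr_{K_i/K}(x_iy_i/\phi_i),\qquad \phi_i=D/d_{Y_i}^2 .
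\]
So $\Lambda$ is self-dual. Let $\mathfrak M$ be the maximal order, and let $\mathfrak d_i$ be the different of $K_i/K$. The dual of $\mathfrak M$ is $\mathfrak M^\#=\prod_i\phi_i\mathfrak d_i^{-1}$, and $\mathfrak M^\#\subseteq\Lambda\subseteq\mathfrak M$. Hence $v(\mathfrak d_i)\le v(\phi_i)\le1$.

Suppose $p\mid e_i$. Then at least a fraction $1-1/p$ of the characters of $\Gal(K_i/K)$ have conductor divisible by $p^2$. The conductor--discriminant formula gives $v(\mathfrak d_i)\geq2(1-1/p)>1$, a contradiction. Thus $p\nmid e_i$ and $v(\mathfrak d_i)=1-1/e_i$.

It follows that the $i$-th factor of $\mathfrak M/\mathfrak M^\#$ has length $1$ if $v(\phi_i)=1$. Otherwise it has length $0$, and $v(\phi_i)=1-1/e_i$. Since $\Lambda$ is self-dual and local,
\[
\#\{i: v(\phi_i)=1\}=\operatorname{length}(\mathfrak M/\mathfrak M^\#)=2\operatorname{length}(\mathfrak M/\Lambda)\geq2(r-1).
\]
For the principal block we may take $Y_1=\one$ and $\phi_1=D$. If $v(D)=1$, the left side is positive, even and at most $r$, so $r=2$. If $v(D)<1$, the left side is at most $r-1$, so $r=1$.
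\end{proof}

\begin{proposition}\label{representation}
The projective representation $\pi_0$ lifts to a unitary representation $\pi$ of $G=\SL_2(\F_p)$ with the following properties, where $h_a=\pi(\fh_a)$.
\begin{enumerate}
\item[\rm(a)] $\pi(\ft)$ is a multiple of $T_p$, and equals $T_p$ if $p=3$. Also $s=\pi(\fs)u$, where $u$ commutes with $\pi(G)$.
\item[\rm(b)] $\pi$ has entries in $\Q(\zeta_p)$, and $\sigma_a(\pi(g))=\pi(g^{(a)})$. The matrix $\pi(\fs)$ is symmetric. For $\sigma_a\in\Gamma_p$ we have $h_a^{-1}e_Y=\pm e_{\sigma_aY}$.
\item[\rm(c)] For every character $\psi$ of $\Gr(\cA)$, the vector $\pi(\fs)^{-1}\psi$ is an eigenvector of $\pi(\ft)$. For $\sigma_a\in\Gamma_p$, the vector $\sigma_a(\psi)$ is a multiple of $h_a\psi$.
\item[\rm(d)] For every object $W$, the entries of $\pi(\fs)\Omega_W\pi(\fs)^{-1}$ are algebraic integers.
\item[\rm(e)] The subspace $V_B$ is $G$-stable, and the line $\C e_\one$ is not.
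\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{ostrik}, $P(\rho(\fs)e_{A_\psi})=\psi\psi^*/f_\psi$, where $\psi^*$ is the conjugate transpose. The vector $\rho(\fs)e_{A_\psi}$ is fixed by $\fs_p\ft_p\fs_p^{-1}$. By \eqref{galois}, $\sigma_a\in\Gamma_p$ acts on it as $\fh_a\in G_p$ does. Lemma~\ref{projective} now gives (c), with $\pi_0$ in place of $\pi$. Apply this to $\omega_Y\propto se_Y$. Since $\fh_a\fs=\fs\fh_a^{-1}$, we get $\pi_0(\fh_a)^{-1}e_Y\propto e_{\sigma_aY}$.

Take $\sigma_a\in\Gamma_p$ with $a\equiv1+p\pmod{N_p}$. It has $p$-power order, so by Lemma~\ref{twoorbits} it fixes $\I$ pointwise. Thus $\pi_0(\fh_a)$ is diagonal and commutes with $T_p$. As $\fh_a\ft_p\fh_a^{-1}=\ft_p^{a^2}$, the element $\ft_p^{\,p}$ lies in the kernel of $\pi_0$. Its normal closure is the kernel of $G_p\to G$ \cite{Wo}, so $\pi_0$ factors through $G$. The Schur multiplier of $G$ is trivial, so $\pi_0$ lifts. For $p=3$ we twist the lift by a linear character to arrange $\pi(\ft)=T_p$. This proves (a) and (c).

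Let $\sigma$ be an automorphism of $\C$ extending any $\sigma_a$. By \eqref{galois}, the representations $g\mapsto\sigma(\pi(g))$ and $g\mapsto\pi(g^{(a)})$ agree projectively. They agree on $\ft$, whose conjugates generate $G$, so they are equal. In particular $\overline{\pi(\fs)}=\pi(\fs)^{-1}$, so the unitary matrix $\pi(\fs)$ is symmetric. Also $h_a$ is rational, unitary and monomial, so it is a signed permutation matrix. This proves (b). For (d), apply $P_-$ to the integral vector $\rho(\fs_p\fs)I(W)$ and use \eqref{verlinde} and \eqref{intertwine}.

Next apply $P_-$ to Lemma~\ref{congruence} and conjugate by $s$, which commutes with $\pi(\fs)$. We find that
\[
\pi(\fs)\,\Omega_W^{q^j}\,\pi(\fs)^{-1}-\Omega_W^{q^{j+1}}\longrightarrow0\qquad\text{$\fp$-adically, as }j\to\infty .
\]
Every $x\in\Z[\zeta_N]$ satisfies $x^q\equiv x\pmod\fp$, so $x^{q^j}$ converges to a limit congruent to $x$. Therefore $\pi(\fs)$ commutes with a diagonal matrix congruent to $\Omega_W$. This holds for all $W$, so $\pi(\fs)_{XY}=0$ unless $X$ and $Y$ lie in the same block. Hence $V_B$ is $G$-stable.

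Finally, suppose that $\C e_\one$ is $G$-stable. By Lemma~\ref{projective} and unitarity, $G_p$ then fixes $e_{[\one,\one]}$, and hence fixes $\rho(\fs)e_{[\one,\one]}$. All coordinates of the latter vector are nonzero, so $\rho(\ft_p)=1$. This contradicts $p\mid N$.
\end{proof}

Call the eigenvalue of $\pi(\ft)$ on $e_X$ the \emph{$p$-twist} of $X$. By (b), the $\Gamma_p$-orbits are the orbits of the matrices $h_a$. So on a given orbit the $p$-twists are either all equal to $1$, or they run through a set $\{\zeta^{b^2}:b\neq0\}$ with $\zeta\neq1$. There are two such sets. In the second case each value is taken by $k\in\{1,2\}$ objects of the orbit, and $h_{-1}$ permutes these transitively up to sign. We call $k$ the \emph{multiplicity} of the orbit.

\begin{lemma}\label{subcategory}
If the objects of $B$ have distinct $p$-twists, then $B$ is the set of simple objects of a fusion subcategory of $\cA$.
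\end{lemma}
\begin{proof}
By (c) and (e), the restriction of a character to $B$ is an eigenvector of $\pi(\fs\ft\fs^{-1})$ on $V_B$ whose coordinate at $\one$ is $1$. So there are at most $|B|$ such restrictions. View $\Gr(\cA)\otimes\C$ as the algebra of functions on the characters. Then $V_B$ lies in a subalgebra of dimension at most $|B|$, and so it equals that subalgebra.
\end{proof}

The next result is not needed for Theorem~\ref{main}. It is a local counterpart of the results on dimensions of square-free norm in \cite{Sch21,Yu26}.

\begin{proposition}
If $0<v(D)<1$, then $p\geq5$, $v(D)=(p-3)/(p-1)$, and $\cM$ has a Deligne factor with the fusion rules of $\cC(\mathfrak{sl}_2,p-2)_{\mathrm{ad}}$.
\end{proposition}
\begin{proof}
The block $B$ is a single orbit. By (e), the $p$-twist $\zeta$ of $\one$ is not $1$, so $p\geq5$. By (R1), $V_B$ is a sum of copies of $\cW_\zeta^-$. So $h_{-1}$ acts by a scalar, the multiplicity is $1$, and $V_B\cong\cW_\zeta^-$. By (b), the isomorphism can be chosen to match the basis $B$, up to signs, with the vectors $\delta_a-\delta_{-a}$.

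Lemma~\ref{subcategory} gives a subcategory whose characters, up to signs of the basis elements, are $a\mapsto(\zeta^{2ab}-\zeta^{-2ab})/(\zeta^{2b}-\zeta^{-2b})$. These give the stated fusion rules. The image of this subcategory in $\cM$ is non-degenerate, since its nontrivial simple objects have irrational Frobenius--Perron dimensions.
\end{proof}

\section{Non-degenerate fusion categories of global dimension $mp$}\label{nondeg}
In this section $v(D)=1$ and $p$ is unramified in $\Q(D)$, so $\Gamma_p$ fixes $D$. By Lemma~\ref{twoorbits},
\[
B=\cO_1\sqcup\cO_2,
\]
where $\cO_1$ is the orbit of $\one$. Letters (a)--(e) refer to Proposition~\ref{representation}.

For $\sigma_a\in\Gamma_p$, property (c) says that $\sigma_a(d)$ is a multiple of $h_ad$. Both vectors are real of squared length $D$. Hence there is a character $\lambda\in\{1,\chi\}$ of $\F_p^\times$ such that
\begin{equation}\label{lambda}
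\sigma_a(d)=\lambda(a)h_ad,\qquad (h_ad)_\one=d(h_a^{-1}e_\one)=\lambda(a).
\end{equation}
Moreover $d=Se_\one=\sqrt D\,\pi(\fs)ue_\one$. So $\pi(\fs)^{-1}d$ has the same $\pi(\ft)$-eigenvalue as $e_\one$.

\begin{proposition}\label{unshifted}
Suppose that $\one$ has $p$-twist $1$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $\cM$ contains a non-degenerate pointed subcategory $\cC(\Z_p,\eta)$.
\item[\rm(ii)] Up to signs, $B$ consists of $\one$, an element $x$, and elements $x_a=x_{-a}$ for $a\in\F_p^\times$, with $d(x)=1$ and $d(x_a)=2$. Putting $x_0=1+x$, we have in $\Gr(\cA)$, for $a,a'\neq0$,
\begin{equation}\label{rules}
x\,x_a=x_a+(x^2-1),\qquad x_ax_{a'}=x_{a+a'}+x_{a-a'}+(x^2-1).
\end{equation}
If $p$ is unramified in $\Q(\FPdim(\cM))$, then $B$ has the fusion rules of $\Rep(D_{2p})$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\pi(\ft)$ were trivial on $V_B$, then $G$ would be too, contrary to (e). So the $p$-twists on $\cO_2$ are the numbers $\zeta^{b^2}$, $b\neq0$, for some $\zeta\ne1$. Let $k$ be the multiplicity of $\cO_2$. By (R1), $V_B$ is a sum of trivial representations and copies of $\cW_\zeta^\pm$.

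The $\ft$-fixed subspace of $V_B$ is spanned by $\cO_1$. Each trivial summand contributes the trivial character of the diagonal torus to this subspace, and each $\cW_\zeta^+$ contributes $\chi$. The torus acts transitively on $\cO_1$, so no character occurs twice. By (e), $\cW_\zeta^+$ does occur. Thus $h=|\cO_1|$ is $1$ or $2$, and the $\chi$-eigenspace is spanned by a vector $w$ with $\|w\|^2=h$, as follows.
\begin{itemize}
\item If $h=1$, then $w=e_\one$.
\item If $h=2$, then $w=e_\one+x$, where $x=-h_ae_\one=\pm e_X$ for a non-residue $a$. In this case $e_\one-x$ is $G$-invariant.
\end{itemize}

Embed $\cW_\zeta^+$ in $V_B$ by $\delta_0\mapsto w$. For $a\neq0$, let $v_a$ be the image of $\delta_a+\delta_{-a}$, so that $\|v_a\|^2=2h$. The vector $\gamma\,\pi(\fs)w$ is rational by (b), since $\sigma_c(\gamma)=\chi(c)\gamma$ and $h_cw=\chi(c)w$. Its part with $p$-twist $\zeta^{a^2}$ is $v_a$, so $v_a$ is rational. Also $v_a$ is an eigenvector of $h_{-1}$. Hence it is a rational multiple of a signed sum of $k$ basis vectors, and $2h/k$ is the square of a rational number. Therefore
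\[
(h,k)=(1,2)\quad\text{or}\quad(h,k)=(2,1).
\]

Let $\psi$ be any character of $\Gr(\cA)$, and put $y=\pi(\fs)^{-1}\psi$. By (c) and (e), $y$ is an eigenvector of $\pi(\ft)$ with nonzero component in $V_B$. So its eigenvalue is $\zeta^{b^2}$ for some $b\in\F_p$. Since $\pi(\fs)$ is symmetric, $\psi(v)=y^{\mathsf T}\pi(\fs)v$ for all $v\in V$. The formula for $\fs$ on $\cW_\zeta$ then gives
\begin{equation}\label{cosine}
\psi(v_a)=(\zeta^{2ab}+\zeta^{-2ab})\,\psi(w).
\end{equation}

\smallskip
\noindent\emph{The case $(h,k)=(1,2)$.} Here $v_a=\pm e_X\pm e_{X'}$ with $X,X'\in\cO_2$. Let $f=\FPdim$. Since $h_ce_\one=\pm e_\one$, comparing coordinates at $\one$ in (c) gives $\sigma_c(f)=\pm h_cf$ for $\sigma_c\in\Gamma_p$. Thus $f(\sigma_cY)=|\sigma_c(f(Y))|\le f(Y)$ for all $Y\in\I$. So $f$ takes a constant value $f_2\geq1$ on $\cO_2$, and $f(v_a)\in\{0,\pm2f_2\}$. By \eqref{cosine}, $0<|f(v_a)|\le2$. Hence $f_2=1$.

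So the objects of $\cO_2$ are invertible, and their twists have order divisible by $p$. The quadratic form given by the braiding of $\cM$ is therefore nontrivial on the Sylow $p$-subgroup of its group of invertible objects. The order of this subgroup divides $D$ \cite[Theorem 3.10]{DGNO}, so it is $p$. This proves (i).

\smallskip
\noindent\emph{The case $(h,k)=(2,1)$.} Here $v_a=2x_a$, where $x_a$ is a basis vector up to sign. If $b=0$, then \eqref{cosine} reads $\psi(x_a)=1+\psi(x)$. If $b\neq0$, then $\psi(e_\one-x)=0$, because $e_\one-x$ is $G$-invariant. So in that case $\psi(x)=1$ and $\psi(x_a)=\zeta^{2ab}+\zeta^{-2ab}$. Every character thus satisfies \eqref{rules}, and so \eqref{rules} holds in $\Gr(\cA)$.

For $\psi=d$ we have $b=0$, and $d(x)=\pm1$ by \eqref{lambda}. Since $d(x_a)=1+d(x)$ is nonzero, $d(x)=1$ and $d(x_a)=2$.

Finally, take $\sigma_c\in\Gamma_p$ with $\chi(c)=-1$. By (c), $\sigma_c(f)=\pm h_cf/f(X)$. Comparing lengths gives $\sigma_c(\FPdim(\cM))=\FPdim(\cM)/f(X)^2$. If $p$ is unramified in $\Q(\FPdim(\cM))$, then $X$ is therefore invertible. It is self-dual, because $\omega_X=\sigma_c\circ d$ is real. So $x^2=1$. Positivity of the fusion coefficients in $x\,x_a=x_a$ and $x_a^2=1+x+x_{2a}$ shows that all the signs are $+$. Then \eqref{rules} gives the fusion rules of $\Rep(D_{2p})$.
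\end{proof}

\begin{proposition}\label{shifted}
Suppose that $\one$ has $p$-twist $\zeta\neq1$. Then $p=5$, and the image of $B$ in $\cM$ generates a non-degenerate subcategory equivalent to $\Fib\boxtimes\YL$.
\end{proposition}
\begin{proof}
By (a), $p\geq5$. Let $y$ be the component of $\pi(\fs)^{-1}d$ in $V_B$, and put $\Phi(g)=(\pi(g)y)_\one$. Both $y$ and $e_\one$ have $\pi(\ft)$-eigenvalue $\zeta$, and $\Phi(\fh_a\fs)=\lambda(a)$ by \eqref{lambda}. The Bruhat decomposition gives
\begin{equation}\label{bigcell}
\Phi(g)=\lambda(c)\,\zeta^{\operatorname{tr}(g)/c}\qquad\text{if the lower left entry $c$ of $g$ is nonzero.}
\end{equation}

\smallskip
\noindent\emph{Step 1: $\ft$ has no nonzero fixed vector in $V_B$.} Otherwise $\cO_2$ has $p$-twist $1$. By (R1), $\Phi$ is then a combination of the matrix coefficients of $\cW_\zeta$ between the vectors $\delta_{\pm1}$. So there are constants $\alpha,\beta$ with
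\[
\lambda(a)\chi(a)=\alpha\zeta^{2a}+\beta\zeta^{-2a}\qquad(a\in\F_p^\times).
\]
The functions $a\mapsto\zeta^{ja}$, $j\neq0$, form a basis of the functions on $\F_p^\times$. In this basis all $p-1$ coefficients of a multiplicative character are nonzero. This is a contradiction, as $p-1>2$.

\smallskip
\noindent\emph{Step 2: $p=5$.} If $p\geq7$, choose $a\in\F_p^\times$ with $a^4\neq1$, and put $j=a+a^{-1}\neq0$. The elements of trace $j$ form the conjugacy class of $\fh_a$. By Step 1 and (R2), their sum acts by zero on $V_B$, so the values of $\Phi$ on this class add up to zero. The upper triangular elements of the class form two cosets of $\langle\ft\rangle$ and contribute $0$. By \eqref{bigcell}, the others contribute $p\sum_{c\neq0}\lambda(c)\zeta^{j/c}$. This is $-p$ or $p$ times a Gauss sum, so it is nonzero, a contradiction.

\smallskip
\noindent\emph{Step 3: the dimensions in $B$.} Now $p=5$. Call a vector even or odd according to the sign by which $h_{-1}$ acts on it. By \eqref{lambda}, $d(h_{-1}e_\one)=1$, so $e_\one$ is not odd. By (R3), $\pi_4$ occurs in $V_B$. Hence $\cO_1$ has $p$-twists $\zeta^{\pm1}$ and $\cO_2$ has $p$-twists $\zeta^{\pm2}$. Let $k_1,k_2$ be their multiplicities. The even part of each eigenspace of $\pi(\ft)$ in $V_B$ is at most a line, so the even part of $V_B$ is $\pi_4$.

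Let $\tau$ be one of $\pi_4$, $\pi_4'$, $\cW_\zeta^-$, with a unit vector $\xi$ of $\ft$-eigenvalue $\zeta$. Let $n_k$ be the squared length of the $\zeta^k$-eigencomponent of $\tau(\fs)\xi$. Then
\[
25\,n_k=\sum_{i,j\in\F_5}\zeta^{-i-kj}\Tr\tau(\ft^i\fs^{-1}\ft^j\fs),
\]
and $\ft^i\fs^{-1}\ft^j\fs$ has trace $2-ij$. On non-central elements of trace $2,1,0,-1,-2$, the character of $\pi_4$ takes the values $-1,1,0,1,-1$, and that of $\pi_4'$ takes the values $-1,-1,0,1,1$. With $\varphi=1+\zeta+\zeta^{-1}$ and $\sqrt5=2\varphi-1$, we obtain:
\[
\begin{array}{ccccc}
\toprule
\tau&25n_1&25n_4&25n_2&25n_3\\
\midrule
\pi_4&5&5&5\varphi^{-2}&5\varphi^2\\
\pi_4'&5+2\sqrt5&5-2\sqrt5&3\sqrt5\,\varphi&3\sqrt5\,\varphi^{-1}\\
\bottomrule
\end{array}
\]
For $\cW_\zeta^-$ we have $n_1\neq0$ and $n_2=n_3=0$.

We claim that $y$ is even. This is clear if $k_1=1$. If $k_1=2$, the odd part of $y$ is a multiple of $e_\one-h_{-1}e_\one$, which generates $\pi_4'$ or $\cW_\zeta^-$. In both cases $n_1\neq0$, whereas $d(e_\one-h_{-1}e_\one)=0$. So the multiple is zero.

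Thus the restriction of $d$ to $B$ is a multiple of $\pi(\fs)(e_\one+h_{-1}e_\one)$. In particular $d_Y\in\Q(\zeta_5)$ for $Y\in B$. By the table, $d_Y^2=1$ on $\cO_1$, while $d_Y^2=(k_1/k_2)\varphi^{\mp2}$ for the $p$-twists $\zeta^{\pm2}$. Since $\sqrt2\notin\Q(\zeta_5)$, we get $k_1=k_2$.

\smallskip
\noindent\emph{Step 4: $k_1=k_2=1$.} Suppose that both equal $2$. Choose $\sigma_a\in\Gamma_5$ with $a\equiv2\pmod5$, and let $x=\lambda(a)h_a^{-1}e_\one$, which is a simple object up to sign. By \eqref{lambda}, $Sx=\sigma_a(d)$. So $\omega_Y(x)=\sigma_a(d_Y)/d_Y$. For $Y\in B$ with $p$-twist $\zeta,\zeta^4,\zeta^2,\zeta^3$, this equals $1,1,-\varphi^2,-\varphi^{-2}$ respectively.

By (d), the number $\sum_Y|\pi(\fs)_{\one Y}|^2\,\omega_Y(x)$ is an algebraic integer. The even and odd parts of $e_\one$ each have squared length $1/2$. So this number is the average of
\[
n_1+n_4-\varphi^2n_2-\varphi^{-2}n_3
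\]
over $\pi_4$ and over one of $\pi_4'$, $\cW_\zeta^-$. The expression equals $0$, $-4/5$ and $1$ for these three representations. The average is $-2/5$ or $1/2$, a contradiction.

\smallskip
Hence $B$ consists of four objects with distinct $p$-twists. By Lemma~\ref{subcategory}, its image in $\cM$ is the set of simple objects of a fusion subcategory. This subcategory has global dimension $2+\varphi^2+\varphi^{-2}=5$ and is not pointed, so it is $\Fib\boxtimes\YL$ by \cite{MSY} (see also \cite[Example 5.1.2]{Os19}). It is non-degenerate, since its nontrivial simple objects have irrational Frobenius--Perron dimensions.
\end{proof}

\section{Slightly degenerate fusion categories and the main theorem}\label{slightly}
\begin{proof}[Proof of Theorem~\ref{main}]
If $\cC$ is non-degenerate, put $\cM=\cC$. If $\cC'=\sVec$, let $\cM$ be a minimal non-degenerate extension of $\cC$, which exists by \cite{JFR}. In that case $\cC$ is the centralizer of $\sVec$ in $\cM$, and is the trivial component of a faithful $\Z_2$-grading. So $\dim(\cM)=2\dim(\cC)$ and $\FPdim(\cM)=2\FPdim(\cC)$. In both cases $D\in\{mp,4mp\}$, and Section~\ref{nondeg} applies to $\cM$.

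Let $\cB\subseteq\cA$ be the preimage of $\cC$. We claim that $B\subseteq\cB$. For $U\in\cO(\cB')$ and $Y\in\I$, the object $U$ is invertible and $\omega_Y(U)=\pm d_U=\pm1$. We have $\omega_Y(U)=d_U$ exactly when $Y$ centralizes $U$. If $Y\in B$, then $\omega_Y(U)\equiv d_U\pmod\fp$, which forces equality because $p$ is odd. This proves the claim. Invertible objects of odd order also lie in $\cC$.

So in the case of Proposition~\ref{unshifted}(i) or Proposition~\ref{shifted}, the non-degenerate subcategory found there is contained in $\cC$. It is a Deligne factor, and we obtain (1) or (2).

In the remaining case, Proposition~\ref{unshifted}(ii) gives $(p-1)/2$ objects $Y\in\cO(\cB)$ with $d_Y^2=4$, and also the statement about fusion rules. The group $\cO(\cB')$ has order $2\dim(\cC')$, and it acts freely on $\cO(\cB)$ by \cite[Proposition 2.6]{ENO}. By \eqref{orth}, $\sum_{W\in\cO(\cB)}|\omega_Y(W)|^2=2\dim(\cC)/4$. The summands are algebraic integers and are constant on the orbits of $\cO(\cB')$. Hence $mp/4$ is an algebraic integer, and so is $m/4$. This is (3).
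\end{proof}

\begin{remark}\label{sharp}\upshape
The metaplectic category $\cC(\mathfrak{so}_p,2)$ has dimension $4p$. It satisfies (3) but neither (1) nor (2), so $4\nmid m$ is needed for a factorization. The hypothesis $p\nmid m$ is needed because of the non-degenerate categories $\cC(\Z_{p^2},\eta)$. The ramification hypothesis is needed because of $\cC(\mathfrak g_2,3)$ at $p=7$. That category has dimension $21(5+\sqrt{21})/2$, and all its nontrivial simple objects have irrational squared dimension.
\end{remark}

Applying Theorem~\ref{main} to one prime after another gives the following.

\begin{corollary}\label{final}
Let $\cC$ be a braided fusion category with $\cC'\subseteq\sVec$, and suppose that $\dim(\cC)/\dim(\cC')$ is an integer not divisible by $4$. Let $n$ be the product of the odd primes that divide this integer exactly once. Then
\[
\cC\cong\cC(\Z_n,\eta)\boxtimes\cD\qquad\text{or}\qquad\cC\cong\cC(\Z_{n/5},\eta)\boxtimes\Fib\boxtimes\YL\boxtimes\cD,
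\]
where $\eta$ is non-degenerate, $\dim(\cD)=\dim(\cC)/n$, and the second case requires $5\mid n$.
\end{corollary}

For example, the classification of non-degenerate categories of global dimension $q^kn$, with $q$ an odd prime and $n$ odd, square-free and prime to $q$, reduces to that of dimension $q^k$. If $\dim(\cC)=2p$ with $p\neq5$, then $\cD$ has dimension $2$ and is pointed by \cite{MSY}. This recovers the theorem of \cite{Yu26} without a spherical structure.

\end{document}
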